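\documentclass{article}
\usepackage[letterpaper,top=2cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\bfw}{\mathbf{w}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\cO}{\mathcal{O}}

\title{Collisions of composed random functions\\ and a short proof of word separation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Substituting two independent uniform functions $[n]\to[n]$ for the letters of a
word $w\in\{a,b\}^*$, and composing them, produces a random function $\bfw$.
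Chapuy and Perarnau proved that for two non-isomorphic words the total variation
distance between these functions stays bounded away from zero as $n\to\infty$.

We give a short and self-contained proof of their theorem. Our observables are
the numbers of \emph{collisions}, that is, of tuples of points with a common
image. Their limiting covariances come from a finite count of trees, and the
letters of $w$ can be read from the exponents in one asymptotic expansion of the
generating function of these trees. The proof needs no approximation by
branching processes and no independence result for towers of exponentials.
\end{abstract}

\section{The question and the main results}\label{sec:intro}

\subsection{Presentation of the problem}

Let $\phi_a,\phi_b$ be independent uniform random functions from
$[n]:=\{1,\dots,n\}$ to itself. They form a random automaton, with an arc of
letter $c$ from $z$ to $\phi_c(z)$ for each $z\in[n]$ and $c\in\{a,b\}$. Reading
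a word $w=w_1\dots w_k$ in this automaton defines the random function
\[
\bfw:=\phi_{w_k}\circ\dots\circ\phi_{w_1}.
\]
An observer sees $\bfw$, but neither the automaton nor the word. How much can
this observer learn about $w$?

Renaming the letters does not change the law of $\bfw$, and words that differ
only by such a renaming are called \emph{isomorphic}. The question, raised by
Chapuy and Perarnau~\cite{CP}, is whether all other pairs of words can be told
apart, in the sense that
\[
d_{TV}(\bfw,\bfw'):=\frac12\sum_{F:[n]\to[n]}
\bigl|\bbP(\bfw=F)-\bbP(\bfw'=F)\bigr|
\]
stays away from zero. Their main theorem says that they can. The purpose of this
note is to give a simpler proof of it.

\subsection{Main results}

Words are fixed throughout, and implicit constants may depend on everything but
the variable that tends to infinity. We write $(n)_m:=n(n-1)\cdots(n-m+1)$. For
$m\ge1$, an \emph{$m$-collision} of a function $F:[n]\to[n]$ is an $m$-tuple of
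distinct points with the same image. Their number is
\[
X_m(F):=\sum_{z\in[n]}\bigl(|F^{-1}(z)|\bigr)_m ,
\]
and we abbreviate $X_m(\bfw)$ to $X_m$.

\begin{theorem}[\bf Moments of collisions]\label{thm:moments}
Let $w$ be a word of length $k$. There are integers $N^w_{m,m'}$, and integers
$\mu_m,\nu_m$ that depend on $w$ only through $k$, such that $\mu_2=k$ and, for
all $m,m'\ge1$,
\begin{align}
\bbE[X_m]&=\mu_m n+O(1),\label{eq:mean}\\
\Cov(X_m,X_{m'})&=(N^w_{m,m'}-\nu_m\nu_{m'})\,n+O(1),\label{eq:cov}\\
\bbE\bigl[(X_m-\bbE[X_m])^4\bigr]&=O(n^2).\label{eq:fourth}
\end{align}
\end{theorem}

By Chebyshev's inequality, $X_2/n\to k$ in probability. This recovers the
following fact from~\cite{CP}.

\begin{corollary}[\bf Recovering the length]\label{cor:length}
If $w$ and $w'$ have different lengths, then $d_{TV}(\bfw,\bfw')\to1$.
\end{corollary}

The rest of the word is encoded in the covariances.

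\begin{theorem}[\bf Recovering the letters]\label{thm:letters}
If $w$ and $w'$ have the same length and are not isomorphic, then
$N^w_{m,m'}\ne N^{w'}_{m,m'}$ for some $m,m'\ge1$.
\end{theorem}

From these statements we deduce the main theorem of Chapuy and
Perarnau~\cite[Theorem~7]{CP}.

\begin{theorem}[\bf TV-separation]\label{thm:main}
Any two non-isomorphic words $w,w'$ satisfy
\[
\liminf_{n\to\infty}d_{TV}(\bfw,\bfw')>0 .
\]
Consequently, for every $\epsilon>0$ there is an $M$ such that, for all large
$n$, one can decide from $M$ independent samples whether they come from $\bfw$
or from $\bfw'$, with error probability at most $\epsilon$.
\end{theorem}

\subsection{Earlier work and comments}

To our knowledge, the only previous proof of Theorem~\ref{thm:main} is that
of~\cite{CP}. We owe to it the general strategy, which is to find a second
moment that depends on the word and to turn it into a total variation bound by
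means of a fourth moment. The role of the maximal self-overlaps of the word also
comes from there, and the product in Proposition~\ref{prop:gf} is an enumerative
counterpart of the spine decomposition of their colliding branching processes.
The idea of separating words by a function of a real parameter, rather than by a
number, is credited in~\cite{CP} to Andrea Sportiello.

The observable of~\cite{CP} is a weighted count of quasi-leaves. Its variance is
found by approximating neighbourhoods by branching processes up to order $1/n$,
and its higher moments by conditional versions of this approximation. The word
is then extracted by ordering several families of branched towers of
exponentials according to their growth at $+\infty$. Two changes remove these
steps.
\begin{itemize}
\item Collisions are counts of subgraphs of bounded size. Each of their moments
is therefore an exact finite sum, and nothing has to be approximated.
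\item Covariances give a generating function in two variables. We fix one and
send the other to $-\infty$, where towers of exponentials converge. What remains
is a sum of ordinary exponentials, one for each occurrence in $w$ of its first
letter.
\end{itemize}

The tools are classical. Sorting trajectories by their pattern of coincidences
is the method used for words in random permutations by Nica~\cite{Nica} and by
Linial and Puder~\cite{LP}. The proof of~\eqref{eq:fourth} is the usual argument
for central moments of subgraph counts, see Ruci\'nski~\cite{Ruc}. We count
trees with the product and set constructions for exponential generating
functions~\cite[Chapter~II]{FS}.

We use no result of~\cite{CP}, and we do not reprove its results on quasi-leaves
or on short cycles. We also do not address its open question of whether the
distance always tends to~$1$.

\subsection{Plan of the paper}

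Section~\ref{sec:moments} proves Theorem~\ref{thm:moments} and identifies
$N^w_{m,m'}$ as a number of trees. Section~\ref{sec:trees} computes the
generating function of these trees. Section~\ref{sec:reconstruction} proves
Theorems~\ref{thm:letters} and~\ref{thm:main}, and ends with their extension to
any finite alphabet.

\section{Moments of the number of collisions}\label{sec:moments}

Fix a word $w$ of length $k$.

\subsection{Bundles and their shapes}

By a \emph{graph} $G$ we mean a set of $v(G)$ vertices in $[n]$ with a set of
$e(G)$ arcs between them, an arc being a triple (origin, letter, end). The terms
\emph{connected} and \emph{tree} refer to the underlying undirected multigraph.
Thus a connected graph has $v(G)-e(G)\le1$, with equality exactly for trees. A
graph is \emph{deterministic} if no two of its arcs have the same origin and the
same letter. The probability that all arcs of $G$ belong to the automaton is
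$n^{-e(G)}$ if $G$ is deterministic, and $0$ otherwise.

\begin{definition}[\bf Bundles and shapes]
A \emph{walk} is any sequence $(z_0,\dots,z_k)\in[n]^{k+1}$, and its arcs are
the triples $(z_{r-1},w_r,z_r)$ for $1\le r\le k$. An \emph{$m$-bundle} is an
$m$-tuple of walks with distinct first vertices and a common last vertex. The
graph of a bundle, or of a tuple of bundles, is the union of its walks. Its
\emph{shape} is the pattern of equalities among the entries of its walks. A
\emph{tree shape} is a shape whose graph is a deterministic tree.
\end{definition}

For given bundle sizes there is a bounded number of shapes, and a shape with $v$
vertices is realised in exactly $(n)_v$ ways. Let $I_\gamma$ be the indicator
that all arcs of the bundle $\gamma$ belong to the automaton. A collision is
determined by the trajectories of its points, and determines them, so
\[
X_m=\sum_{\gamma\ m\text{-bundle}}I_\gamma .
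\]

An \emph{$r$-tree} is a rooted tree, with arcs directed towards the root, whose
leaves are labelled and all lie at distance $r$ from the root. A $0$-tree is a
single labelled vertex. A vertex at distance $h$ from the root has \emph{level}
$r-h$.

If the graph of an $m$-bundle is a tree, then each vertex has only one directed
path to the common last vertex, so all walks that visit it do so at the same
time. Hence the tree shapes of $m$-bundles are exactly the $k$-trees with leaves
labelled by $[m]$, where arcs entering level $r$ carry the letter $w_r$.

Let $\mu_m$ be the number of these trees, and let $\nu_m$ be the sum of their
numbers of vertices. Neither depends on the letters of $w$. Moreover $\mu_2=k$,
since two branches can merge at any of the levels $1,\dots,k$. Finally, let
\[
N^w_{m,m'}:=\text{the number of tree shapes of pairs ($m$-bundle, $m'$-bundle).}
\]

\subsection{Proof of Theorem~\ref{thm:moments}}

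\emph{Expectation.} Summing over the deterministic shapes $H$ of $m$-bundles,
all of which are connected, we get
\[
\bbE[X_m]=\sum_H (n)_{v(H)}\,n^{-e(H)}=\mu_mn+O(1).
\]

\emph{Covariance.} In the same way, $\bbE[X_mX_{m'}]$ is the sum of
$(n)_{v(K)}n^{-e(K)}$ over the deterministic shapes $K$ of pairs of bundles. The
connected shapes contribute $N^w_{m,m'}n+O(1)$. The others are the disjoint
unions of a deterministic shape $H$ of an $m$-bundle and a deterministic shape
$H'$ of an $m'$-bundle. Writing $v,e$ and $v',e'$ for the numbers of vertices
and arcs of $H$ and $H'$, we obtain
\[
\Cov(X_m,X_{m'})=N^w_{m,m'}n+O(1)
+\sum_{H,H'}\frac{(n)_{v+v'}-(n)_v(n)_{v'}}{n^{e+e'}} .
\]
The numerator is $-vv'n^{v+v'-1}+O(n^{v+v'-2})$. So the summand is $-vv'n+O(1)$
when $H$ and $H'$ are both trees, and $O(1)$ otherwise. This
proves~\eqref{eq:cov}.

\emph{Fourth moment.} The left side of~\eqref{eq:fourth} is the sum of
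\[
\bbE\Bigl[\,\prod_{i=1}^4\bigl(I_{\gamma_i}-\bbE[I_{\gamma_i}]\bigr)\Bigr]
\]
over all quadruples of $m$-bundles. If one of the bundles shares no vertex with
the other three, this term vanishes by independence. Otherwise the graph $G$ of
the quadruple has at most two components, so $v(G)-e(G)\le2$. Expanding the
product gives $16$ terms. Each is at most $n^{-e(G)}$ in absolute value, because
every arc of $G$ lies in at least one of the bundles. Each of the boundedly many
shapes therefore contributes at most $16\,n^{v(G)-e(G)}\le16n^2$. \qed

\section{The generating function of tree shapes}\label{sec:trees}

Define entire functions $g_r$ by $g_0(u):=u$ and
$g_r(u):=\exp(g_{r-1}(u)-1)$, and put
\[
x_r:=g_r(s),\qquad y_r:=g_r(t).
\]
For $r\geq1$, an $r$-tree is a non-empty set of $(r-1)$-trees joined to a new
root. By induction, if each leaf is a labelled structure with exponential
generating function $u-1$, then $r$-trees have exponential generating function
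$g_r(u)-1$. We want to compute
\[
N^w(s,t):=\sum_{m,m'\ge1}N^w_{m,m'}\,\frac{(s-1)^m}{m!}\,\frac{(t-1)^{m'}}{m'!}.
\]

\begin{definition}[\bf Overlaps]
Let $\cO(w)$ be the set of triples $(i,j,\ell)$ of non-negative integers with
$i+\ell\le k$ and $j+\ell\le k$, such that
$w_{i+1}\dots w_{i+\ell}=w_{j+1}\dots w_{j+\ell}$ and this equality extends
neither to the left nor to the right:
\begin{itemize}
\item[(L)] $i=0$, or $j=0$, or $w_i\ne w_j$;
\item[(R)] $i+\ell=k$, or $j+\ell=k$, or $w_{i+\ell+1}\ne w_{j+\ell+1}$.
\end{itemize}
We call these triples \emph{overlaps}. Both $i=j$ and $\ell=0$ are allowed.
\end{definition}

\begin{proposition}[\bf Counting tree shapes]\label{prop:gf}
The series $N^w(s,t)$ is the Taylor series at $(1,1)$ of the entire function
\begin{equation}\label{eq:gf}
N^w(s,t)=\sum_{(i,j,\ell)\in\cO(w)}
\bigl(g_\ell(x_iy_j)-x_{i+\ell}-y_{j+\ell}+1\bigr)
\prod_{r=i+\ell+1}^k x_r\prod_{r=j+\ell+1}^k y_r .
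\end{equation}
\end{proposition}

\begin{proof}
Take a tree shape of a pair of bundles. Colour the first bundle red and the
second blue, so that red labels are marked by $s-1$ and blue labels by $t-1$.
The red graph and the blue graph are connected subgraphs of a tree. So each is a
$k$-tree, and their intersection $S$, which is non-empty, is a tree as well. As
a subtree of the red tree, $S$ has a unique vertex $\rho$ towards which all its
arcs are directed. Let $p$ and $q$ be the red and the blue level of $\rho$.

If we had $p,q<k$ and $w_{p+1}=w_{q+1}$, then by determinism the red and the
blue arc leaving $\rho$ would coincide and belong to $S$, which is impossible.
Hence there is a unique overlap $(i,j,\ell)$ with $(i+\ell,j+\ell)=(p,q)$. A
path of length $h$ to $\rho$ in $S$ spells both $w_{p-h+1}\dots w_p$ and
$w_{q-h+1}\dots w_q$, so $h\le\ell$ by (L). We count the shapes with a given
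overlap by splitting them at $\rho$.

\emph{Below $\rho$.} Consider the walks that visit $\rho$, stopped at $\rho$.
Whatever their colour, their last $\ell$ steps spell the same word, and these
steps form a tree rooted at $\rho$ with all leaves at distance $\ell$. Each of
its leaves is the root of a red $i$-tree, of a blue $j$-tree, or of both. In the
last case the two trees share only their root, since $S$ reaches no further than
distance $\ell$ from $\rho$. A leaf thus has generating function $x_iy_j-1$, and
the whole structure has generating function $g_\ell(x_iy_j)-1$. Both colours
must occur, so we subtract $x_p-1$ for the structures that are entirely red and
$y_q-1$ for those that are entirely blue. This gives the first factor
in~\eqref{eq:gf}.

\emph{Above $\rho$.} The rest of the red tree consists of the path from $\rho$
to the red root, together with a possibly empty set of red $(r-1)$-trees joined
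to the vertex of level $r$ of this path, for each $p<r\le k$. Such a set has
generating function $\exp(x_{r-1}-1)=x_r$. The same description holds for the
blue tree, and these two parts share no vertex other than $\rho$. This gives the
two products in~\eqref{eq:gf}.

Conversely, any choice of these pieces, glued at $\rho$, gives a tree made of a
red and a blue bundle. Only $\rho$ can have two outgoing arcs, and their letters
differ by (R). So we obtain a tree shape, and splitting it as above returns the
same overlap and the same pieces.
\end{proof}

\begin{example}
The overlaps of $aa$ are $(0,0,2)$, $(0,1,1)$, $(1,0,1)$, $(0,2,0)$ and
$(2,0,0)$. Those of $ab$ are $(0,0,2)$ and the six triples $(i,j,0)$ with
$i\ne j$. Formula~\eqref{eq:gf} gives $N^{aa}(0,0)-1\approx0.14977$ and
$N^{ab}(0,0)-1\approx0.09792$. As a check, which we do not use, these values
agree with the variance constants for the number of points without a preimage
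in~\cite[Table~1]{CP}.
\end{example}

\section{Reconstruction of the word and total variation distance}
\label{sec:reconstruction}

\subsection{Reconstruction of $w$ from $N^w$}\label{subsec:rec}

\begin{proof}[Proof of Theorem~\ref{thm:letters}]
By Proposition~\ref{prop:gf}, the numbers $N^w_{m,m'}$ determine the entire
function $N^w$. It is enough to show that, for given $k\ge1$, this function
determines $w$ up to isomorphism.

Fix $t=2/3$. Since $u<e^{u-1}<1$ for $u<1$, we have
\[
\tfrac12<y_0<y_1<\dots<y_k<1 .
\]
Let $s\to-\infty$. Put $\eta_r:=g_r(0)$, which is positive for $r\ge1$, and note
that $g_r'(0)=\eta_1\cdots\eta_r$ by the chain rule. For $r\ge1$, the quantity
$x_r=g_{r-1}(e^{s-1})$ is an entire function of $e^s$, and
$x_r=\eta_{r-1}+O(e^s)$. The terms of~\eqref{eq:gf} are of three kinds.
\begin{itemize}
\item If $i\ge1$, the term is an entire function of $e^s$. It is therefore a
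constant plus $O(e^s)$.
\item If $i=\ell=0$, the term is a constant multiple of $(s-1)x_1\cdots x_k$. It
is $O(|s|e^s)$, because $x_1=e^{s-1}$.
\item If $i=0$ and $\ell\ge1$, then, using $2y_j>1$,
\[
g_\ell(sy_j)=g_{\ell-1}(e^{sy_j-1})
=\eta_{\ell-1}+e^{-1}\eta_1\cdots\eta_{\ell-1}\,e^{sy_j}+O(e^s).
\]
Also $x_{\ell+1}\cdots x_k=\eta_\ell\cdots\eta_{k-1}+O(e^s)$. So the term is a
constant plus
\begin{equation}\label{eq:coefficient}
e^{-1}\eta_1\cdots\eta_{k-1}\cdot y_{j+\ell+1}\cdots y_k\cdot e^{sy_j}+O(e^s).
\end{equation}
\end{itemize}
For each $0\le j\le k$ there is exactly one overlap of the form $(0,j,\ell)$. It
has $\ell\ge1$ if and only if $j$ belongs to $J:=\{0\le j<k:\ w_{j+1}=w_1\}$.
Hence, for some constant $c$ and some \emph{positive} constants $c_j$,
\[
N^w(s,2/3)=c+\sum_{j\in J}c_j\,e^{sy_j}+O(|s|e^s)\qquad(s\to-\infty).
\]
The exponents $y_j$ are distinct, lie in $(0,1)$ and do not depend on the word.
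By uniqueness of asymptotic expansions, $N^w$ determines $J$. The set $J$ lists
the occurrences of the first letter of $w$, so it determines a word on two
letters up to isomorphism.
\end{proof}

\subsection{Lower bound on the total variation distance}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Corollary~\ref{cor:length} we may assume that $w$ and $w'$ have the same
length, and hence the same constants $\mu_m$ and $\nu_m$. Take $m,m'$ as in
Theorem~\ref{thm:letters} and consider the observable
\[
\Phi(F):=\frac1n\bigl(X_m(F)-\mu_mn\bigr)\bigl(X_{m'}(F)-\mu_{m'}n\bigr).
\]
By~\eqref{eq:mean} and~\eqref{eq:cov}, the difference
$\bbE[\Phi(\bfw)]-\bbE[\Phi(\bfw')]$ tends to the non-zero integer
$N^w_{m,m'}-N^{w'}_{m,m'}$. By~\eqref{eq:mean}, \eqref{eq:fourth} and the
Cauchy--Schwarz inequality, $\bbE[\Phi(\bfw)^2]$ and $\bbE[\Phi(\bfw')^2]$ are
at most some constant $C$. Let $P$ and $P'$ be the laws of $\bfw$ and $\bfw'$.
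Applying Cauchy--Schwarz once more,
\begin{align*}
\bigl(\bbE[\Phi(\bfw)]-\bbE[\Phi(\bfw')]\bigr)^2
&\le\sum_F|P(F)-P'(F)|\cdot\sum_F\Phi(F)^2\bigl(P(F)+P'(F)\bigr)\\
&\le4C\,d_{TV}(\bfw,\bfw').
\end{align*}
Therefore $\liminf_n d_{TV}(\bfw,\bfw')\ge1/(4C)$.

For the second statement, there is a $\delta>0$ such that, for all large $n$,
some set $A$ of functions has $P(A)-P'(A)\ge\delta$. Compare the proportion of
the $M$ samples that fall in $A$ with $\frac12(P(A)+P'(A))$. By Chebyshev's
inequality, this test errs with probability at most $1/(M\delta^2)$.
\end{proof}

\subsection{Larger alphabets}

The proof is now complete. We add the case of a larger alphabet, with one
independent uniform function per letter, which is left to the reader
in~\cite{CP}. Only the last sentence of Section~\ref{subsec:rec} used that there
are two letters.

\begin{proposition}[\bf Any finite alphabet]
Theorems~\ref{thm:letters} and~\ref{thm:main} hold over any finite alphabet.
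\end{proposition}

\begin{proof}
Let $w,w'$ be non-isomorphic words of length $k$. We must show that
$N^w\ne N^{w'}$. As $(i,j,\ell)$ ranges over $\cO(w)$, the segments
$\{(i+h,j+h):0\le h\le\ell\}$ partition $\{0,\dots,k\}^2$. Moreover $w_p=w_q$ if
and only if $(p-1,q-1)$ and $(p,q)$ lie in the same segment. Hence
$\cO(w)\ne\cO(w')$.

Choose $(i,j,\ell)$ in the symmetric difference of these sets with $i$ minimal,
say in $\cO(w)$. The segment of $w'$ that contains $(i,j)$ starts at $(i,j)$,
since otherwise it would also be a segment of $w$, by minimality. So
$(i,j,\ell')\in\cO(w')$ for some $\ell'\ne\ell$, and in particular $i<k$.

Fix $t=2/3$. The terms of~\eqref{eq:gf} with first index less than $i$ cancel in
$N^w-N^{w'}$. The remaining terms add up to $D(x_i)$, where $D(\sigma)$ is the
entire function obtained by writing $g_{r-i}(\sigma)$ for each $x_r$ with
$r\ge i$. Let $\sigma\to-\infty$. The three cases of Section~\ref{subsec:rec}
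apply to $D$, with $\sigma$ and $k-i$ in place of $s$ and $k$ in the factors
$x_r$. Only the overlaps starting at $(i,j)$ contribute to the coefficient of
$e^{\sigma y_j}$. As in~\eqref{eq:coefficient}, this coefficient is
$\kappa(\ell)-\kappa(\ell')$, where
\[
\kappa(0):=0,\qquad
\kappa(h):=e^{-1}\eta_1\cdots\eta_{k-i-1}\cdot y_{j+h+1}\cdots y_k
\quad(1\le h\le k-j).
\]
Since $0<y_r<1$, the function $\kappa$ is strictly increasing, so the
coefficient is not zero. Thus the entire function $D$ is not identically zero.
It cannot then vanish on the interval of values taken by $x_i$, and
$N^w\ne N^{w'}$.
\end{proof}

\end{document}
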